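\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,microtype,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\conv}{conv}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}

\title[Dependence of sofic mean dimension]{Sofic mean dimension depends on the sofic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The mean dimension of an action of a sofic group is defined with the help of a sofic approximation. We show that the choice of the approximation can change a non-negative value into any other, even for a free minimal action. If $\Gamma$ is a finitely generated Zariski dense subgroup of $\SL_d(\Z)$, $d\ge 2$, for instance a non-abelian free group of finite rank, then there is a single free minimal action of $\Gamma$ whose sofic mean dimensions along chains of congruence subgroups fill out $\{-\infty\}\cup[0,+\infty]$.
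\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let a sofic group $\Gamma$ act by homeomorphisms on a compact metric space $X$. For every sofic approximation $\Sigma$ of $\Gamma$, Li \cite{Li} defined the \emph{sofic mean dimension}
\[
\mdim_\Sigma(X)\in\{-\infty\}\cup[0,+\infty].
\]
It counts the real parameters per site in the finite models of the action that are carried by $\Sigma$, and it equals $-\infty$ when there are no such models. The definition leaves a basic question: if two sofic approximations both carry models of the action, must they give the same number?

The answer is positive in the standard cases. When $\Gamma$ is infinite and amenable, $\mdim_\Sigma(X)$ is the mean dimension of Gromov \cite{Gromov} and Lindenstrauss--Weiss \cite{LW}, whatever $\Sigma$ is \cite{Li}. Over an arbitrary sofic group, the value is independent of $\Sigma$ for full shifts with a finite-dimensional alphabet \cite{Li,JQ}. It is also independent of $\Sigma$ for algebraic actions, where Li and Liang identified it with the von Neumann--L\"uck rank \cite{LL}.

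For entropy the analogous question has a negative answer. An action on a finite set can already have models along one approximation and none along another (see \cite{Bowen}), and Airey, Bowen and Lynch \cite{ABL} found a subshift of finite type with two different positive sofic entropies. These systems are zero-dimensional, so their mean dimension is always $0$ or $-\infty$. To our knowledge the question has remained open for mean dimension. We answer it as follows.

For $\Gamma\le\SL_d(\Z)$, let $\Gamma(N)$ be the kernel of reduction modulo $N$. By a \emph{congruence chain} we mean the sofic approximation formed by the actions of $\Gamma$ on $\Gamma/\Gamma(N_k)$, where $N_k\to\infty$ and $N_k$ divides $N_{k+1}$.

\begin{theorem}\label{thm:main}
Let $d\ge2$ and let $\Gamma\le\SL_d(\Z)$ be finitely generated and Zariski dense in $\SL_d$. There is a free minimal action of $\Gamma$ on a compact metric space $X$ such that every $t\in\{-\infty\}\cup[0,+\infty]$ is equal to $\mdim_\Sigma(X)$ for some congruence chain $\Sigma$.
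\end{theorem}

This covers $\SL_d(\Z)$ itself. It also covers all non-abelian free groups of finite rank, since these embed in $\SL_2(\Z)$ with finite index.

Theorem~\ref{thm:main} comes from an exact formula. Let $\Gamma$ be an infinite group with a finite symmetric generating set $A$. An \emph{expanding product} for $\Gamma$ is a compact group
\[
G=Z\times\prod_{i\in\N}Q_i,\qquad \N=\{1,2,\dots\},
\]
that contains $\Gamma$ as a dense subgroup and has the following properties. The group $Z$ is profinite and metrizable, the $Q_i$ are non-trivial finite groups, the projection $\Gamma\to Z$ is injective, and there is $\kappa>0$ such that
\begin{equation}\label{eq:gap}
\kappa\int_G|f(g)|^2\,dg\le\sum_{s\in A}\int_G|f(sg)-f(g)|^2\,dg
\end{equation}
for every locally constant $f:G\to\R$ of mean zero.

Let $S\subseteq\N$. Take decreasing open normal subgroups $Z_k$ of $Z$ with trivial intersection, and increasing finite sets $S_k$ with union $S$. The actions of $\Gamma$ by left multiplication on
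\begin{equation}\label{eq:chain}
V_k=(Z/Z_k)\times\prod_{i\in S_k}Q_i
\end{equation}
form a sofic approximation, which we call a \emph{chain of type $S$}.

\begin{theorem}\label{thm:formula}
Suppose that $\Gamma$ has an expanding product, and let $w_i\in[0,+\infty)$ for $i\in\N$. There is a free minimal action of $\Gamma$ on a compact metric space $X$ such that
\[
\mdim_\Sigma(X)=\sum_{i\in S}w_i
\]
for every $S\subseteq\N$ and every chain $\Sigma$ of type $S$.
\end{theorem}

Some comments on this formula are in order.
\begin{enumerate}
\item The approximations are as regular as one could ask. Each consists of genuine actions, on the quotients by a nested sequence of normal subgroups, and the Cayley graphs are expanders.
\item Adding one index $i$ to $S$ replaces $V_k$ by a cover of the fixed degree $|Q_i|$. So passing to covers of bounded degree can raise the mean dimension by any prescribed amount.
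\item Distinct sets $S$ give distinct invariants of free minimal actions. Thus $\Gamma$ has continuum many different sofic mean dimensions.
\item Interleaving two chains shows that the upper limit in the definition of $\mdim_\Sigma$ cannot be replaced by a lower limit without changing the invariant, even when both versions are positive and finite.
\end{enumerate}
We do not determine whether such dependence occurs for every non-amenable sofic group.

The mechanism is the following. Abért and Elek \cite{AE} showed that a strongly ergodic action can approximate a finite action only if it factors onto it, and used this to distinguish profinite actions. In our setting, a chain of type $S$ carries a model of $\Gamma\curvearrowright Q_i$ exactly when $i\in S$. We attach a cubical shift to $Q_i$ and form the cone, so that the parameters of the cube are available only together with such a model. It remains to make the product of these cones minimal. A minimal system must display patches of each cone at a positive density of sites, and these patches must not create parameters along the wrong chains. We achieve this by fading the patches in and out slowly, so that their boundaries disappear in the limit.

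Section~\ref{sec:sofic} recalls sofic mean dimension and bounds it by integrals over those invariant measures that $\Sigma$ can approximate. Section~\ref{sec:gap} describes the restriction that \eqref{eq:gap} places on these measures. Section~\ref{sec:minimal} contains a general construction of minimal systems, which we apply in Section~\ref{sec:system} to define $X$. The two inequalities in Theorem~\ref{thm:formula} are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:congruence}.

\section{Sofic mean dimension and approximable measures}\label{sec:sofic}

In this section we fix notation and prove an upper bound that is valid for every sofic group. A \emph{$\Gamma$-system} is a compact metrizable space with an action of $\Gamma$ by homeomorphisms. We equip it with a compatible metric $\rho\le1$.

Covers are indexed families of sets. As in \cite{Mey}, we treat the order of a cover $\cC$ as a function:
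\[
\ord(\cC,x)=-1+\sum_{C\in\cC}\mathbf 1_C(x).
\]
If $\cU$ is a finite open cover of a compact space and $M$ is a non-empty closed subset, let $D(\cU|_M)$ be the least value of $\max_{x\in M}\ord(\cV,x)$ over finite open covers $\cV$ of $M$ that refine $\cU$. Put $D(\cU|_\emptyset)=-\infty$.

A \emph{sofic approximation} $\Sigma$ is a sequence of maps $\sigma_k:\Gamma\to\Sym(V_k)$, with $V_k$ finite and $|V_k|\to\infty$, such that each of the conditions
\[
\sigma_k(st)v=\sigma_k(s)\sigma_k(t)v\quad(s,t\in\Gamma),\qquad \sigma_k(s)v\ne\sigma_k(t)v\quad(s\neq t)
\]
holds for a proportion of $v\in V_k$ tending to $1$. For a $\Gamma$-system $X$, a map $\varphi\in X^{V_k}$ and $s\in\Gamma$, write
\[
\Delta_s(\varphi)=\Big(\frac1{|V_k|}\sum_{v\in V_k}\rho\big(\varphi(\sigma_k(s)v),s\varphi(v)\big)^2\Big)^{1/2}.
\]
For finite $F\subseteq\Gamma$ and $\delta>0$, let $\Map(F,\delta,k)$ be the closed set of all $\varphi\in X^{V_k}$ with $\Delta_s(\varphi)\le\delta$ for every $s\in F$. For a finite open cover $\cU$ of $X$, let $\cU^{V_k}$ be the product cover of $X^{V_k}$. Following \cite{Li}, define
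\[
\mdim_\Sigma(\cU)=\inf_{F,\delta}\ \limsup_{k\to\infty}\frac{D\big(\cU^{V_k}|_{\Map(F,\delta,k)}\big)}{|V_k|},\qquad
\mdim_\Sigma(X)=\sup_{\cU}\mdim_\Sigma(\cU).
\]
These quantities do not depend on $\rho$.

A \emph{model sequence} is a sequence $\varphi_j\in X^{V_{k_j}}$ such that $k_j\to\infty$ and $\Delta_s(\varphi_j)\to0$ for every $s\in\Gamma$. Let $\Prob_\Sigma(X)$ be the set of weak-$*$ limits of the empirical measures
\[
\frac1{|V_{k_j}|}\sum_{v\in V_{k_j}}\delta_{\varphi_j(v)}
\]
along model sequences. We call its elements \emph{approximable}. They are $\Gamma$-invariant, because composing $\varphi_j$ with a permutation does not change its empirical measure. Such limits are familiar from the variational principle for sofic entropy \cite{KL}.

The first lemma is a form of the pointwise subadditivity of the order \cite[Lemma~2.4]{Mey}.

\begin{lemma}\label{lem:nerve}
Let $\cV$ be a finite open cover of $X$, let $V$ be a finite set, and let $M\subseteq X^V$ be closed and non-empty. Then
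\[
D(\cV^V|_M)\le\max_{\varphi\in M}\sum_{v\in V}\ord(\cV,\varphi(v)).
\]
\end{lemma}

\begin{proof}
Denote the right-hand side by $n$. A partition of unity gives a continuous map $f$ from $X$ to the nerve $N$ of $\cV$. The point $f(x)$ lies in a simplex of dimension at most $\ord(\cV,x)$, and the preimages of the open stars of the vertices refine $\cV$. Hence $f^V$ maps $M$ into the union of the product cells of $N^V$ of dimension at most $n$. On this polyhedron, the cover by products of open stars has an open refinement of order at most $n$. Its preimage in $M$ refines $\cV^V$.
\end{proof}

Meyerovitch states in \cite{Mey} that his dynamical dimension, which is defined by integrating the order against all invariant measures, dominates sofic mean dimension. He gives the proof for amenable groups. We need a version in which only approximable measures appear.

\begin{proposition}\label{prop:upper}
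Let $\cU$ be a finite open cover of a $\Gamma$-system $X$, and let $\cC$ be a finite closed cover that refines $\cU$. Then
\[
\mdim_\Sigma(\cU)\le\sup_{\mu\in\Prob_\Sigma(X)}\int\ord(\cC,x)\,d\mu(x),
\]
where the supremum of the empty set is $-\infty$.
\end{proposition}

\begin{proof}
Let $t<\mdim_\Sigma(\cU)$ be a real number. For $\eta>0$, let $\cV_\eta$ and $\cC_\eta$ consist of the open and of the closed $\eta$-neighborhoods of the members of $\cC$. For small $\eta$ the cover $\cV_\eta$ refines $\cU$.

Take finite sets $F_j$ increasing to $\Gamma$. For each large $j$, the definition of $\mdim_\Sigma(\cU)$ and Lemma~\ref{lem:nerve} provide $k_j\ge j$ and $\varphi_j\in\Map(F_j,1/j,k_j)$ with
\[
\frac1{|V_{k_j}|}\sum_{v\in V_{k_j}}\ord(\cV_{1/j},\varphi_j(v))>t.
\]
Along a subsequence the empirical measures converge to some $\mu\in\Prob_\Sigma(X)$. The function $\ord(\cC_\eta,\cdot)$ is upper semicontinuous, and it dominates $\ord(\cV_{1/j},\cdot)$ once $j\ge1/\eta$. Therefore $\int\ord(\cC_\eta,x)\,d\mu\ge t$ for every $\eta>0$. As $\eta\to0$ the integrand decreases to $\ord(\cC,x)$, so $\int\ord(\cC,x)\,d\mu\ge t$.
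\end{proof}

\section{Spectral gap and approximable measures}\label{sec:gap}

Here we show that an approximable measure cannot involve a finite quotient that is independent of the approximation. This is a Hilbert space form of the rigidity phenomenon of Abért and Elek \cite{AE}.

Let $G$ be an expanding product for $\Gamma$. For a finite continuous quotient $Q$ of $G$, let $\ell^2_0(Q)$ be the space of real functions on $Q$ of mean zero, with the normalized $\ell^2$-norm and the action $(sf)(q)=f(s^{-1}q)$.

\begin{lemma}\label{lem:gap}
Let $\Sigma$ be a sofic approximation given by left multiplication on finite continuous quotients $V_k$ of $G$. Suppose that $G\to V_k\times Q$ is surjective for every $k$. Let $X$ be a $\Gamma$-system and $\mu\in\Prob_\Sigma(X)$. Then every bounded equivariant Borel map $c:X\to\ell^2_0(Q)$ vanishes $\mu$-almost everywhere.
\end{lemma}

\begin{proof}
Given $f:V_k\to\ell^2_0(Q)$, the function $(v,q)\mapsto f(v)(q)$ has mean zero on $V_k\times Q$. Haar measure on $G$ projects to the uniform measure on this group, so \eqref{eq:gap} gives
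\[
\kappa\sum_{v\in V_k}\|f(v)\|^2\le\sum_{s\in A}\sum_{v\in V_k}\|f(sv)-sf(v)\|^2.
\]
Let $(\varphi_j)$ be a model sequence whose empirical measures tend to $\mu$, and let $b:X\to\ell^2_0(Q)$ be continuous. Apply the inequality to $f=b\circ\varphi_j$ and divide by $|V_{k_j}|$. By uniform continuity of $b$, replacing $b(\varphi_j(sv))$ by $b(s\varphi_j(v))$ causes an error that tends to zero. In the limit we obtain
\[
\kappa\int\|b(x)\|^2\,d\mu(x)\le\sum_{s\in A}\int\|b(sx)-sb(x)\|^2\,d\mu(x).
\]
Since $\mu$ is invariant, both sides are continuous in $b$ for the $L^2(\mu)$-norm. The inequality therefore holds for $b=c$, and then its right-hand side is zero.
\end{proof}

\section{Minimal extensions of profinite actions}\label{sec:minimal}

In this section we turn a shift space that is closed under scaling into a minimal system. The scheme is that of Toeplitz flows and almost one-to-one extensions \cite{Williams,FW}, which is also behind the minimal systems of positive mean dimension in \cite{LW,CK}: every pattern is planted on a sparse set of sites. We plant the patterns with slowly varying amplitude. This lets us describe all points of the resulting system, without using F\o lner sets.

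Let $\Gamma$ be an infinite finitely generated dense subgroup of a metrizable profinite group $Z$. Then $Z$ is a Cantor space, the action of $\Gamma$ by left multiplication is free and minimal, and its only invariant probability measure is the Haar measure $m$, which has no atoms. Write $|g|$ for the word length of $g\in\Gamma$.

Let $K$ be a compact convex subset of the unit ball of a normed space, with $0\in K$. The group $\Gamma$ acts on $K^\Gamma$ by $(sy)(g)=y(gs)$, and diagonally on $Z\times K^\Gamma$.

\begin{proposition}\label{prop:minimal}
Let $Y\subseteq K^\Gamma$ be non-empty, closed and invariant, and suppose that $tY\subseteq Y$ for all $t\in[0,1]$. There are Borel functions $a:Z\to K$ and $\lambda:Z\to[0,1]$ with the following properties.
\begin{enumerate}
\item If $\lambda(z)>0$ then $a(z)=0$.
\item $m(\{\lambda>0\})\ge1/2$.
\item Outside an $m$-null set, $a$ and $\lambda$ take only countably many values.
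\item The image of the equivariant map $\Psi:Z\times Y\to Z\times K^\Gamma$ given by
\[
\Psi(z,y)=\Big(z,\ \big(a(gz)+\lambda(gz)\,y(g)\big)_{g\in\Gamma}\Big)
\]
is closed and minimal.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix compatible metrics on $Z$, $Y$ and $Z\times K^\Gamma$. Put $L_n=2^n$ and $\tau(t)=\min\{1,\max\{0,t\}\}$.

\smallskip
\emph{Step 1: planting the patterns.}
We define locally constant functions $\beta_n:Z\to[0,1]$ and $f_n:Z\to K$ by induction on $n\ge1$. Choose a finite partition $\cP_n$ of $Z$ into non-empty clopen sets of diameter less than $1/n$, on each of which the functions $z\mapsto\beta_j(gz)$ and $z\mapsto f_j(gz)$ are constant for all $j<n$ and $|g|\le n$. Choose a finite $1/n$-dense set $Y_n\subseteq Y$.

For every $(P,y)\in\cP_n\times Y_n$ pick a point of $P$, in such a way that these points lie in distinct $\Gamma$-orbits. This is possible because each $P$ is uncountable. Sufficiently small clopen neighborhoods $C_{P,y}\subseteq P$ of these points have the property that the sets
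\[
gC_{P,y},\qquad |g|\le5L_n,\quad (P,y)\in\cP_n\times Y_n,
\]
are pairwise disjoint, and that their union $W_n$ satisfies $m(W_n)\le2^{-n-1}$. For $z\in gC_{P,y}$ with $|g|\le 5L_n$, set
\begin{equation}\label{eq:bump}
\beta_n(z)=\tau\Big(\frac{|g|}{L_n}-2\Big),\qquad f_n(z)=\tau\Big(2-\frac{|g|}{L_n}\Big)\,y(g).
\end{equation}
Outside $W_n$ set $\beta_n=1$ and $f_n=0$. These are also the values given by \eqref{eq:bump} when $|g|\ge3L_n$. By construction,
\begin{equation}\label{eq:exclusive}
f_n(z)\ne0\quad\Longrightarrow\quad\beta_n(z)=0.
\end{equation}

We claim that for each $z\in Z$ there is $\tilde y\in Y$ such that
\begin{equation}\label{eq:slow}
|\beta_n(hz)-\beta_n(z)|\le\frac{|h|}{L_n},\qquad\|f_n(hz)-\tilde y(h)\|\le\frac{|h|}{L_n}\qquad(|h|\le L_n).
\end{equation}
If $z\in gC_{P,y}$ with $|g|\le4L_n$, then \eqref{eq:bump} applies to $hz\in hgC_{P,y}$. Since $y(hg)=(gy)(h)$, we may take $\tilde y=\tau(2-|g|/L_n)\,gy$. Otherwise none of the points $hz$ with $|h|\le L_n$ lies in a set $gC_{P,y}$ with $|g|\le3L_n$. Then $\beta_n(hz)=1$ and $f_n(hz)=0$, and we take $\tilde y=0$.

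\smallskip
\emph{Step 2: the functions $a$ and $\lambda$.}
For $N\ge1$ let
\[
\lambda_N=\prod_{n<N}\beta_n,\qquad a_N=\sum_{n<N}\lambda_nf_n,\qquad b_N=\sum_{n\ge N}\Big(\prod_{N\le j<n}\beta_j\Big)f_n.
\]
By \eqref{eq:exclusive}, at any point each of the two sums has at most one non-zero term, so $a_N$ and $b_N$ take values in $K$. Define $\lambda=\lim_N\lambda_N$ and $a=\lim_Na_N$. Then
\begin{equation}\label{eq:split}
a=a_N+\lambda_Nb_N\qquad(N\ge1).
\end{equation}
Property (1) follows from \eqref{eq:exclusive}. Property (2) holds because $\lambda=1$ outside $\bigcup_nW_n$. By the Borel--Cantelli lemma, almost every $z$ satisfies $(a(z),\lambda(z))=(a_N(z),\lambda_N(z))$ for some $N$. This gives (3).

Next we show that for all $z\in Z$ and $N\ge1$ there is $y\in Y$ with
\begin{equation}\label{eq:tail}
\|b_N(hz)-y(h)\|\le5N2^{-N}\qquad(|h|\le N).
\end{equation}
If $f_n(hz)=0$ for all $n\ge N$ and $|h|\le N$, take $y=0$. Otherwise let $n\ge N$ be the least index such that $f_n(h_0z)\ne0$ for some $|h_0|\le N$, and put $\pi=\prod_{N\le j<n}\beta_j$. For $|h|\le N$ we have
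\[
b_N(hz)=\pi(hz)\big(f_n(hz)+\beta_n(hz)\,b_{n+1}(hz)\big).
\]
Let $\tilde y$ be given by \eqref{eq:slow} for this $n$ and $z$. Since $\beta_n(h_0z)=0$, the inequalities \eqref{eq:slow} yield
\[
\beta_n(hz)\le2N2^{-N},\qquad\|f_n(hz)-\tilde y(h)\|\le N2^{-N},
\]
and
\[
|\pi(hz)-\pi(z)|\le\sum_{j\ge N}N2^{-j}=2N2^{-N}.
\]
Hence $y=\pi(z)\tilde y$ satisfies \eqref{eq:tail}.

\smallskip
\emph{Step 3: a minimal system.}
The set $O=\bigcup_n\{\beta_n=0\}$ is open. It is dense because it meets every member of every $\cP_n$. The function $a$ is locally constant on $O$. Consequently $Z'=\bigcap_{g\in\Gamma}gO$ is a dense invariant set, and the equivariant map
\[
\Phi(z)=\big(z,(a(gz))_{g\in\Gamma}\big)
\]
is continuous at each point of $Z'$. Let $X_0$ be the closure of $\Phi(Z')$. The fiber of $X_0$ over $z\in Z'$ is the single point $\Phi(z)$. A non-empty closed invariant subset of $X_0$ projects onto $Z$, so it contains $\Phi(Z')$ and equals $X_0$. Thus $X_0$ is minimal.

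\smallskip
\emph{Step 4: $X_0=\Psi(Z\times Y)$.}
Let $(z,y)\in Z\times Y$. For each $n$ let $P\in\cP_n$ contain $z$, choose $y_n\in Y_n$ within $1/n$ of $y$, and choose $z_n\in C_{P,y_n}\cap Z'$. For $|g|\le n$ we have $b_n(gz_n)=y_n(g)$ by \eqref{eq:bump}. By \eqref{eq:split} and the choice of $\cP_n$,
\[
a(gz_n)=a_n(gz)+\lambda_n(gz)\,y_n(g)\qquad(|g|\le n).
\]
So $\Phi(z_n)\to\Psi(z,y)$, and $\Psi(z,y)\in X_0$.

Conversely, let $(z,x)\in X_0$. For each $N$ choose $z_N\in Z'$ in the member of $\cP_N$ that contains $z$, with $\Phi(z_N)$ within $1/N$ of $(z,x)$. Let $y_N\in Y$ satisfy \eqref{eq:tail} for the point $z_N$. Using \eqref{eq:split} again,
\[
\big\|a(gz_N)-a_N(gz)-\lambda_N(gz)\,y_N(g)\big\|\le5N2^{-N}\qquad(|g|\le N).
\]
If $y\in Y$ is a limit point of $(y_N)$, it follows that $(z,x)=\Psi(z,y)$.
\end{proof}

\section{The dynamical system}\label{sec:system}

We now build the system of Theorem~\ref{thm:formula}. Fix an expanding product $G=Z\times\prod_iQ_i$ and weights $w_i$, and choose positive integers $d_i\ge2w_i$.

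For $q\in Q_i$ put $e_q=\mathbf 1_{\{q\}}-1/|Q_i|\in\ell^2_0(Q_i)$. These vectors are non-zero, their sum is zero, and $se_q=e_{sq}$. Let
\[
K_i=\conv\{e_q:q\in Q_i\}\times[0,1]^{d_i},\qquad K=\prod_{i\in\N}K_i.
\]
For the norm $\|v\|=\sum_i2^{-i}\|v_i\|_\infty$, the set $K$ is a compact convex subset of the unit ball and contains $0$. We write the component in $K_i$ of $v\in K$ as $(v_i',v_i'')$.

Let $Y\subseteq K^\Gamma$ consist of all configurations of the form
\begin{equation}\label{eq:Y}
y_i'(g)=t_i\,e_{gq_i},\qquad y_i''(g)=t_i\,u_i(g),
\end{equation}
where $t_i\in[0,1]$, $q_i\in Q_i$ and $u_i:\Gamma\to[0,1]^{d_i}$ are arbitrary. In other words, $Y$ is the product of the cones over the systems $Q_i\times([0,1]^{d_i})^\Gamma$. It is closed, invariant and closed under scaling. Let $a$, $\lambda$ and $\Psi$ be provided by Proposition~\ref{prop:minimal}.

A further cutoff adjusts the number of parameters per site. Fix a topological embedding $\theta:Z\to[0,1]$. The function $r\mapsto m(\{\lambda>0\}\cap\{\theta<r\})$ is continuous and takes all values in $[0,1/2]$. So there is an open set $O_i\subseteq Z$ with $m(\{\lambda>0\}\cap O_i)=w_i/d_i$. Write $O_i$ as a disjoint union of clopen sets $O_{i,n}$, $n\ge1$, possibly empty, and put $h_i=\sum_n2^{-n}\mathbf 1_{O_{i,n}}$. Then $h_i:Z\to[0,1]$ is continuous, takes countably many values, and satisfies
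\begin{equation}\label{eq:weights}
d_i\,m(\{\lambda h_i>0\})=w_i.
\end{equation}

For $z\in Z$ and $y$ as in \eqref{eq:Y}, define $\Theta(z,y)=(z,x)\in Z\times K^\Gamma$ by
\begin{equation}\label{eq:X}
\begin{aligned}
x_i'(g)&=a_i'(gz)+\lambda(gz)\,t_i\,e_{gq_i},\\
x_i''(g)&=h_i(gz)\big(a_i''(gz)+\lambda(gz)\,t_i\,u_i(g)\big).
\end{aligned}
\end{equation}
The map $\Theta$ is equivariant, and it is continuous in $y$ for fixed $z$. Our system is
\[
X=\Theta(Z\times Y).
\]

\begin{lemma}\label{lem:system}
The set $X$ is a free minimal $\Gamma$-system. For each $i$ there is a bounded equivariant Borel map $c_i:X\to\ell^2_0(Q_i)$ such that
\[
c_i(\Theta(z,y))=\begin{cases}t_i\,e_{q_i}&\text{if }\lambda(gz)>0\text{ for some }g\in\Gamma,\\0&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
The map that multiplies each $x_i''(g)$ by $h_i(gz)$ is continuous and equivariant, and it sends the minimal system $\Psi(Z\times Y)$ onto $X$. So $X$ is compact and minimal. It is free because it factors onto $Z$.

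If $\lambda(gz)>0$, then $a(gz)=0$, so $t_ie_{q_i}=\lambda(gz)^{-1}\,g^{-1}x_i'(g)$. Hence $c_i$ is well defined and Borel. It is equivariant because replacing $y$ by $sy$ keeps $t_i$ and replaces $q_i$ by $sq_i$.
\end{proof}

\section{The lower bound}\label{sec:lower}

In this section we map large cubes into the spaces of models. As in \cite{LW,Li}, the estimate comes from Lebesgue's covering theorem: if no member of a finite open cover of $[0,1]^n$ meets two opposite faces, then some point lies in at least $n+1$ members.

\begin{proposition}\label{prop:lower}
If $\Sigma$ is a chain of type $S$, then $\mdim_\Sigma(X)\ge\sum_{i\in S}w_i$.
\end{proposition}

\begin{proof}
Fix a finite set $I\subseteq S$ and $\eta>0$, and put $\Lambda_i=\{\lambda h_i\ge\eta\}\subseteq Z$. Let $\cU$ be the joint refinement of the open covers
\[
\Big\{\{(z,x):x''_{i,j}(1_\Gamma)<\eta\},\ \{(z,x):x''_{i,j}(1_\Gamma)>0\}\Big\},\qquad i\in I,\ 1\le j\le d_i,
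\]
with $\cU=\{X\}$ if $I$ is empty. It is enough to prove
\begin{equation}\label{eq:lower}
\mdim_\Sigma(\cU)\ge\sum_{i\in I}d_i\,m(\Lambda_i),
\end{equation}
since we can then let $\eta\to0$, use \eqref{eq:weights}, and let $I$ increase to $S$.

Let $F\subseteq\Gamma$ be finite, let $\delta>0$, and take $\varepsilon>0$ with $4\varepsilon+\varepsilon^2\le\delta^2$. By Lusin's theorem there is a compact set $L\subseteq Z$ with $m(L)\ge1-\varepsilon$ on which $z\mapsto(a(gz),\lambda(gz))_{g\in\Gamma}$ is continuous. Then $\Theta$ is uniformly continuous on $L\times Y$. So for all large $k$ we have $I\subseteq S_k$ and
\begin{equation}\label{eq:lusin}
\rho(\Theta(z,y),\Theta(\tilde z,y))\le\varepsilon\quad\text{whenever }y\in Y,\ z,\tilde z\in L,\ zZ_k=\tilde zZ_k.
\end{equation}

Write the elements of $V_k$ as $v=(v_0,(v_i)_{i\in S_k})$, where $v_0$ is a coset of $Z_k$. Choose points $\zeta(v)\in v_0$ independently, each according to normalized Haar measure on its coset. For a Borel set $B\subseteq Z$, the proportion of $v$ with $\zeta(v)\in B$ has mean $m(B)$ and variance at most $1/|V_k|$. For large $k$ we can therefore fix $\zeta$ so that this proportion is at least $m(B)-\varepsilon$ for each of the sets
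\[
B=L,\qquad B=s^{-1}L\quad(s\in F),\qquad B=\Lambda_i\quad(i\in I).
\]

Let
\[
J=\{(v,i,j):v\in V_k,\ i\in I,\ 1\le j\le d_i,\ \zeta(v)\in\Lambda_i\}.
\]
Given $u\in[0,1]^J$, extend it by zero to all triples $(v,i,j)$. For $v\in V_k$ let $y^{u,v}\in Y$ be the configuration \eqref{eq:Y} with $t_i=0$ for $i\notin I$, and with
\[
t_i=1,\qquad q_i=v_i,\qquad u_i(g)=\big(u(gv,i,j)\big)_{j=1}^{d_i}\qquad\text{for }i\in I.
\]
Then $s\,y^{u,v}=y^{u,sv}$ for every $s\in\Gamma$. Define $\varphi_u\in X^{V_k}$ by
\[
\varphi_u(v)=\Theta(\zeta(v),y^{u,v}).
\]
The map $u\mapsto\varphi_u$ is continuous. For $s\in F$ we have
\[
\varphi_u(sv)=\Theta(\zeta(sv),y^{u,sv}),\qquad s\varphi_u(v)=\Theta(s\zeta(v),y^{u,sv}).
\]
The points $\zeta(sv)$ and $s\zeta(v)$ lie in the same coset of $Z_k$, and both lie in $L$ except for a proportion at most $4\varepsilon$ of the $v$. By \eqref{eq:lusin}, $\Delta_s(\varphi_u)^2\le4\varepsilon+\varepsilon^2$. Thus $\varphi_u\in\Map(F,\delta,k)$ for every $u$.

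Let $(v,i,j)\in J$. Then $a(\zeta(v))=0$, so the coordinate $x''_{i,j}(1_\Gamma)$ of $\varphi_u(v)$ equals
\[
\lambda(\zeta(v))\,h_i(\zeta(v))\,u(v,i,j).
\]
This is $0$ on the face $u(v,i,j)=0$ and at least $\eta$ on the face $u(v,i,j)=1$. Hence no member of the pullback of $\cU^{V_k}$ to $[0,1]^J$ meets two opposite faces. Lebesgue's theorem gives
\[
D\big(\cU^{V_k}|_{\Map(F,\delta,k)}\big)\ge|J|\ge|V_k|\sum_{i\in I}d_i\big(m(\Lambda_i)-\varepsilon\big)
\]
for all large $k$. Since $\varepsilon$ can be taken arbitrarily small, and $F$ and $\delta$ were arbitrary, \eqref{eq:lower} follows.
\end{proof}

\section{The upper bound}\label{sec:upper}

To apply Proposition~\ref{prop:upper} we need fine covers of $X$ of small average order. We use Meyerovitch's brickwall covers, in the way he uses them for cubical shifts in \cite[Section~8]{Mey}.

\begin{lemma}[{\cite[Lemma~2.2]{Mey}}]\label{lem:brick}
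Let $J$ be a non-empty finite set and $\varepsilon>0$. There are a locally finite cover $\mathcal B$ of $\R^J$ by closed sets of diameter at most $\varepsilon$, and pairwise disjoint countable sets $A_j\subseteq\R$, $j\in J$, such that
\[
\ord(\mathcal B,r)\le\sum_{j\in J}\mathbf 1_{A_j}(r_j)\qquad\text{for all }r\in\R^J.
\]
\end{lemma}

The amplitudes $t_i$ are continuous parameters, but each is shared by all sites, so they should not contribute to the mean dimension. To exploit this we shift every coordinate by $\theta(z)$.

Let $B$ be the countable set that indexes the real coordinates of $K$, together with one more symbol $*$, for which we put $v_*=0$ for all $v\in K$. For $b\in B$ define a continuous function
\[
\xi_b:X\to\R,\qquad\xi_b(z,x)=x_b(1_\Gamma)+\theta(z).
\]
The functions $p\mapsto\xi_b(gp)$, with $b\in B$ and $g\in\Gamma$, separate the points of $X$. Indeed, $\xi_*$ determines $z$, and then $x_b(g)=\xi_b(g(z,x))-\theta(gz)$.

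If $b$ is one of the $d_i$ coordinates of $v_i''$, put
\[
R_b=\{(z,x)\in X:\lambda(z)h_i(z)>0\text{ and }c_i(z,x)\ne0\}.
\]
For every other $b\in B$ put $R_b=\emptyset$.

\begin{lemma}\label{lem:null}
Let $\mu$ be an invariant probability measure on $X$, let $b\in B$, and let $E\subseteq\R$ be countable. Then $\mu(\xi_b^{-1}(E)\setminus R_b)=0$.
\end{lemma}

\begin{proof}
By the ergodic decomposition we may assume that $\mu$ is ergodic. Its projection to $Z$ is $m$. Each $\|c_i\|$ is invariant, hence almost everywhere constant. By Lemma~\ref{lem:system}, $c_i$ therefore takes finitely many values outside a null set.

We claim that, outside a null set, $x_b(1_\Gamma)$ takes countably many values on $X\setminus R_b$. This is clear for $b=*$. For the other coordinates, \eqref{eq:X} gives
\[
x_i'(1_\Gamma)=a_i'(z)+\lambda(z)\,c_i(z,x)\quad\text{everywhere},
\]
and
\[
x_i''(1_\Gamma)=h_i(z)\,a_i''(z)\quad\text{if }\lambda(z)h_i(z)=0\text{ or }c_i(z,x)=0.
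\]
For the second identity, note that $\lambda(z)>0$ and $c_i(z,x)=0$ together force $t_i=0$. Since $a$, $\lambda$ and $h_i$ take countably many values outside an $m$-null set, the claim follows.

Thus, at almost every point of $\xi_b^{-1}(E)\setminus R_b$, the number $\theta(z)$ belongs to a fixed countable set. As $\theta$ is injective and $m$ has no atoms, these points form a null set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Let $\Sigma$ be a chain of type $S$. By Lemma~\ref{lem:system} and Proposition~\ref{prop:lower}, it remains to show that $\mdim_\Sigma(\cU)\le\sum_{i\in S}w_i$ for every finite open cover $\cU$ of $X$.

By compactness there are a non-empty finite set $J\subseteq B\times\Gamma$ and $\varepsilon>0$ with the following property. For the map
\[
\Xi:X\to\R^J,\qquad\Xi(p)=\big(\xi_b(gp)\big)_{(b,g)\in J},
\]
the preimage of any set of diameter at most $\varepsilon$ lies in a member of $\cU$. Take $\mathcal B$ and the sets $A_{b,g}$ from Lemma~\ref{lem:brick}. The non-empty preimages of members of $\mathcal B$ form a finite closed cover $\cC$ of $X$ that refines $\cU$.

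Let $\mu\in\Prob_\Sigma(X)$, and let $E_b$ be the union of the sets $A_{b,g}$ over all $g$ with $(b,g)\in J$. Using the invariance of $\mu$, then the disjointness of the $A_{b,g}$, and then Lemma~\ref{lem:null}, we get
\[
\int\ord(\cC,p)\,d\mu(p)\le\sum_{(b,g)\in J}\mu\big(\xi_b^{-1}(A_{b,g})\big)=\sum_{b\in B}\mu\big(\xi_b^{-1}(E_b)\big)\le\sum_{b\in B}\mu(R_b).
\]
If $i\notin S$, then $G\to V_k\times Q_i$ is surjective for every $k$, so $c_i=0$ almost everywhere by Lemma~\ref{lem:gap}. The coordinates of $v_i''$ then contribute nothing to the last sum. If $i\in S$, they contribute at most $d_i\,m(\{\lambda h_i>0\})$, which is $w_i$ by \eqref{eq:weights}. Hence
\[
\int\ord(\cC,p)\,d\mu(p)\le\sum_{i\in S}w_i\qquad\text{for all }\mu\in\Prob_\Sigma(X),
\]
and Proposition~\ref{prop:upper} finishes the proof.
\end{proof}

\section{Congruence chains}\label{sec:congruence}

Expanding products for the groups of Theorem~\ref{thm:main} are supplied by the following theorem of Bourgain and Varjú. Its last assertion is the strong approximation theorem.

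\begin{theorem}[{\cite[Theorem~1]{BV}}]\label{thm:BV}
Let $A\subseteq\SL_d(\Z)$ be a finite symmetric set that generates a Zariski dense subgroup $\Gamma$. Then the Cayley graphs of the groups $\Gamma/\Gamma(N)$ with respect to $A$, where $N$ ranges over the positive integers, form a family of expanders. Moreover, there is $N_0$ such that $\Gamma$ maps onto $\SL_d(\Z/N\Z)$ whenever $N$ is coprime to $N_0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
List the primes that do not divide $N_0$ as $\ell,p_1,p_2,\dots$, and put
\[
Z=\SL_d(\Z_\ell),\qquad Q_i=\SL_d(\Z/p_i\Z),
\]
where $\Z_\ell$ is the ring of $\ell$-adic integers. The map $\Gamma\to Z$ is injective. By the Chinese remainder theorem, $G=Z\times\prod_iQ_i$ is the inverse limit of the groups $\SL_d(\Z/N\Z)$ with $N=\ell^kp_1\cdots p_k$. So Theorem~\ref{thm:BV} shows that $\Gamma$ is dense in $G$. Every locally constant function on $G$ factors through one of these finite groups, and the expansion of their Cayley graphs gives \eqref{eq:gap}. Thus $G$ is an expanding product.

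Let $X$ be the system of Section~\ref{sec:system} for the weights $w_i=1/i$. These weights tend to zero and have infinite sum, so every $t\in[0,+\infty]$ equals $\sum_{i\in S}1/i$ for some $S\subseteq\N$. The congruence chain with
\[
N_k=\ell^k\prod_{i\in S,\ i\le k}p_i
\]
has type $S$. By Theorem~\ref{thm:formula}, the mean dimension of $X$ along it is $t$.

Finally, let $\Sigma$ be the congruence chain with $N_k=p_1\cdots p_k$, and let $Q=\SL_d(\Z/\ell\Z)$. The composition of $X\to Z\to Q$ with $q\mapsto\mathbf 1_{\{q\}}-1/|Q|$ is a continuous equivariant map $X\to\ell^2_0(Q)$ that vanishes nowhere. By Lemma~\ref{lem:gap}, $\Prob_\Sigma(X)$ is empty. Every finite open cover has a finite closed refinement, so Proposition~\ref{prop:upper} gives $\mdim_\Sigma(X)=-\infty$.
\end{proof}

\end{document}
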